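# New modular curves from two differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, González-Jiménez, González and Poonen proved that for each $g\ge2$ the set of new modular curves of genus $g$ over $\mathbb Q$ is finite and computable. We give a short proof. It rests on the observation that two differentials give a plane model of every such curve, hyperelliptic or not. The proof also shows that the level is at most $\exp O(g^7\log g)$.

## 1. Introduction

Curves are smooth, projective and geometrically integral over $\mathbb Q$, and morphisms are defined over $\mathbb Q$. A plane equation stands for its smooth projective model. A curve $X$ is *new modular of level $N$* if there is a nonconstant morphism $\pi\colon X_1(N)\to X$ such that $\pi^*H^0(X,\Omega)$ lies in the new subspace.

**Theorem** ([BGGP, Theorem 1.3]). *For each $g\ge2$ there are only finitely many new modular curves of genus $g$, up to $\mathbb Q$-isomorphism. There is an algorithm which, given $g$, outputs exactly one equation for each of them.*

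### Previous work

González-Jiménez and González [GG] proved finiteness for $g=2$. González-Jiménez and Oyono [GO] gave a test, at a given level, for nonhyperelliptic curves of genus 3. The only proof of the full theorem that I know is the one in [BGGP]. It has two parts.

* For finiteness, it recovers $X$ from finitely many Fourier coefficients. This uses Petri's theorem on canonical curves. Plane quartics are treated separately, and so are hyperelliptic curves, with two subcases according to whether $\pi(\infty)$ is a Weierstrass point.
* For computability, it finds the conductor of each candidate by computing torsion points of its Jacobian. It then lists all curves of genus at least 2 dominated by $X_1(N)$, using an algorithmic de Franchis–Severi theorem that is proved by stratifying a Grassmannian. Finally it tests curves for isomorphism.

### What is new

1. **There are no cases.** Let $\omega,\eta$ be independent regular differentials on $X$ vanishing to order at least $g-2$ at $\pi(\infty)$. A degree count shows that $x=\eta/\omega$ and $y=dx/\omega$ always generate $\mathbb Q(X)$ (Lemma 2). This replaces Petri's theorem and the hyperelliptic analysis.
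2. **The algorithm needs no computational algebraic geometry.** Apart from computing newforms, it solves linear equations and takes resultants and discriminants. It does not compute torsion points or conductors, desingularise curves, or test for isomorphism. The de Franchis–Severi theorem is not used in any form.
3. **The level satisfies $\log N=O(g^7\log g)$.** This supplement is proved in §6. The proof of the theorem does not depend on it.

The strategy of bounding Fourier coefficients is that of [GG] and [BGGP]. Those papers also use the functions $x,y$, for hyperelliptic curves. No result of theirs is assumed here.

The deep inputs on newforms, recalled in §2, are also used in [BGGP]. For computability we add three textbook facts, each stated where it is used: the shape of differentials on a plane curve, Abhyankar's lemma, and the bound for the different of a local field.

The price of the simplification is that we use $O(g^2)$ Fourier coefficients where [BGGP] uses $O(g)$. So we do not recover the estimate for the number of curves mentioned in [BGGP, Remark 1.4]. Neither algorithm is practical.

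## 2. Newforms

We use the model of $X_1(N)$ whose function field consists of the modular functions with expansion in $\mathbb Q((q))$ at the cusp $\infty$. A *quotient* of $X_1(N)$ is a curve $C$ with a nonconstant morphism $\pi\colon X_1(N)\to C$. We regard $\mathbb Q(C)$ as a subfield of $\mathbb Q((q))$ and put
$$V(C)=\{w\in\mathbb Q[[q]] : w\,dq\in\pi^*H^0(C,\Omega)\}.$$

"Newform" means normalised newform $f=\sum a_n(f)q^n=q+\cdots$ of weight 2 on $\Gamma_1(N)$. We use the following standard facts; see [DI] for background.

**(A)** The newforms of level $N$ form a basis of the new subspace and are permuted by $G_{\mathbb Q}=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Their coefficients are algebraic integers with $|a_n(f)|\le\sigma_0(n)\sqrt n\le2n$. Given $N$, one can compute the newforms, their Galois orbits and a basis of $V(X_1(N))$ to any $q$-adic precision [St, Chapters 8–9].

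**(B)** Fix a prime $\ell$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Through étale cohomology, $G_{\mathbb Q}$ acts on $H(C)=H^1(C(\mathbb C),\mathbb C)$, functorially in $C$. The new differentials and their complex conjugates span a subspace $\bigoplus_fH_f$ of $H(X_1(N))$. Here $f$ runs over the newforms of level $N$, and $H_f$ is the two-dimensional Hecke eigenspace containing $f\,dq/q$. It is $G_{\mathbb Q}$-stable and realises the $\ell$-adic representation attached to $f$. Moreover:

* $H_f$ is irreducible [Ri, Theorem 2.3];
* its isomorphism class determines $f$ and $N$, by the Eichler–Shimura relation and strong multiplicity one [Li];
* its conductor exponent at each prime $p\ne\ell$ is $\operatorname{ord}_pN$ [Ca].

The first lemma collects the consequences we need. Parts (a) and (b) are well known; compare [BGGP, §§3.1, 4.1].

**Lemma 1.** *Let $X$ be new modular of level $N$ and genus $g\ge2$.*

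(a) *The complex span of $qV(X)$ has a Galois-stable basis $T$ consisting of newforms. The pair $(N,T)$ depends only on the isomorphism class of $X$. The Jacobian of $X$ has conductor $N^g$.*

(b) *The map $\pi$ is unramified at $\infty$. So $q$ is a formal parameter on $X$ at $\pi(\infty)$.*

(c) *$V(X)$ has a basis of series $\sum_{n\ge1}c_nq^{n-1}$ with $c_n\in\mathbb Z$ and $|c_n|\le8g^2n$.*

*Proof.* (a) The space $\pi^*H(X)\cong H(X)$ is a subrepresentation of $\bigoplus_fH_f$. The summands are irreducible and pairwise nonisomorphic, so $\pi^*H(X)=\bigoplus_{f\in T}H_f$ for a set $T$ of $g$ newforms. The $g$ differentials $f\,dq/q$ with $f\in T$ lie in the holomorphic part of this space, so they form a basis of that part. The span of $T$ has a basis in $\mathbb Q[[q]]$ and contains no other newforms, so $T$ is Galois-stable. The remaining claims follow from (B), since $\ell$ is arbitrary.

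(b) For $f\in T$, the differential $f\,dq/q=(1+\cdots)\,dq$ is the pullback of a regular differential and does not vanish at $\infty$.

(c) By (b), a nonzero combination of the $f/q$ with $f\in T$ has order at most $2g-2$ in $q$. So the matrix $(a_j(f))_{1\le j\le2g-1,\ f\in T}$ has rank $g$. Hence $g$ of the series
$$\sum_{f\in T}a_j(f)\,f/q\qquad(1\le j\le2g-1)$$
are independent. Their coefficients $\sum_{f\in T}a_j(f)a_n(f)$ are Galois-invariant algebraic integers of absolute value at most $4gjn\le8g^2n$. ∎

## 3. Two differentials

Let $C$ be a quotient of $X_1(N)$, and let $u,v\in V(C)$ be linearly independent. Writing $'$ for $d/dq$, put
$$\omega=u\,dq,\qquad\eta=v\,dq,\qquad x=\frac\eta\omega=\frac vu,\qquad y=\frac{dx}\omega=\frac{uv'-u'v}{u^3}.$$
Let $Y=Y(u,v)$ be the curve with function field $\mathbb Q(x,y)\subseteq\mathbb Q(C)$. Then $\omega=dx/y$ and $\eta=x\omega$ are rational differentials on $Y$.

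In characteristic zero, a differential with a pole pulls back to a differential with a pole. So a rational differential on $Y$ that is regular on $C$ is regular on $Y$. In particular
$$u,v\in V(Y)\subseteq V(C).\tag{1}$$

Every $g$-dimensional space of power series contains two independent elements divisible by $q^{g-2}$, since this imposes only $g-2$ linear conditions.

**Lemma 2.** *Let $X$ be new modular of genus $g\ge2$, and let $u,v\in V(X)$ be independent and divisible by $q^{g-2}$. Then $X=Y(u,v)$.*

*Proof.* By (1), $Y$ is itself new modular, of some genus $h\ge2$. Let $P\in Y$ be the image of $\infty$. By Lemma 1(b) applied to $Y$, both $\omega$ and $\eta$ vanish to order at least $g-2$ at $P$. Thus, on $Y$,
$$\operatorname{div}x=\bigl(\operatorname{div}\eta-(g-2)P\bigr)-\bigl(\operatorname{div}\omega-(g-2)P\bigr)$$
is a difference of two effective divisors of degree $2h-g$. A nonconstant function on a curve of positive genus has degree at least 2. So $2h-g\ge2$.

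If $X\to Y$ has degree $n$, the Riemann–Hurwitz formula now gives
$$2g-2\ \ge\ n(2h-2)\ \ge\ ng.$$
Hence $n=1$. ∎

The equation of $Y$ and its regular differentials can both be found by linear algebra. Put
$$s=(s_0,s_1,s_2)=(u^3,\ u^2v,\ uv'-u'v),$$
so that $(s_0:s_1:s_2)=(1:x:y)$. A *form* is a homogeneous polynomial over $\mathbb Q$ in three variables.

**Lemma 3.** *Let $C$ be a quotient of genus $\gamma$ such that $X_1(N)\to C$ is unramified at $\infty$. Let $u,v\in V(C)$ be independent, and put $d=6\gamma-6$.*

(a) *There is a nonzero form $F$ of degree at most $d$ with*
$$F(s)\equiv0\pmod{q^{d^2+1}}.\tag{2}$$
*If $F$ is such a form of least degree, then $F(1,x,y)=0$ is an irreducible equation for $Y=Y(u,v)$.*

(b) *Let $m$ be this least degree, and let $F_2$ be the partial derivative of $F$ in the last variable. An element $w\in V(C)$ lies in $V(Y)$ if and only if there is a form $A$ of degree $m-3$ with*
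$$w\,F_2(s)\equiv u\,s_0s_2\,A(s)\pmod{q^{d^2+1}}.\tag{3}$$

*Proof.* (a) The $s_i\,(dq)^3$ are $\omega^3$, $\omega^2\eta$ and $\omega^2dx$. All three are regular sections of $\Omega_C^{\otimes3}$: if $\omega=a\,dt$ and $\eta=b\,dt$ in a local parameter $t$ at any point, then $\omega^2dx=(a\,db-b\,da)(dt)^2$.

This line bundle has degree $d$, so the image of $(1:x:y)\colon C\to\mathbb P^2$ is an irreducible plane curve of degree at most $d$. If $G$ is a form of degree $k\le d$, then $G(s)(dq)^{3k}$ is a section of a line bundle of degree $kd\le d^2$. It is therefore zero if it vanishes to order greater than $d^2$ at the image of $\infty$. So in degrees at most $d$, the solutions of (2) are exactly the forms vanishing on the plane curve. This proves (a).

(b) Every regular differential on the smooth model of an irreducible plane curve $F=0$ of degree $m$ has the shape
$$\frac{A(1,x,y)\,dx}{F_2(1,x,y)}$$
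for a form $A$ of degree $m-3$, whatever the singularities [BK, §9.3]. By linear algebra, $A$ can be taken over $\mathbb Q$ if the differential is defined over $\mathbb Q$. Conversely, a differential of this shape that is regular on $C$ is regular on $Y$.

Since $dx=yu\,dq$, the displayed differential equals $u\,s_0s_2A(s)\,dq/F_2(s)$. So $w\in V(Y)$ if and only if the two sides of (3) are equal for some $A$. Both sides represent sections of $\Omega_C^{\otimes(3m-2)}$, which has degree at most $md\le d^2$. Hence the congruence is equivalent to equality. ∎

Part (b) is needed only for computability. It extends the test used for smooth plane quartics in [GO].

## 4. Proof of finiteness

Fix $g\ge2$ and put $d=6g-6$. Modulo $q^{d^2+2}$ there are only finitely many $g$-tuples $(w_1,\dots,w_g)$ of integer series obeying the bounds in Lemma 1(c). For each of them, do the following.

1. Choose independent vectors $\alpha,\beta\in\mathbb Z^g$ such that $u=\sum\alpha_iw_i$ and $v=\sum\beta_iw_i$ are divisible by $q^{g-2}$. This determines $s$ modulo $q^{d^2+1}$.
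2. If (2) has a nonzero solution of degree at most $d$, record one of least degree, scaled to have integer coefficients.

This produces a finite, computable set $\mathcal F_g$ of forms.

Let $X$ be new modular of genus $g$. By Lemma 1(c), one of the tuples is the truncation of a basis of $V(X)$. For the corresponding $u,v\in V(X)$, Lemma 2 gives $X=Y(u,v)$. By Lemma 1(b) we may apply Lemma 3(a) with $C=X$. It shows that $X$ has the equation $F(1,x,y)=0$, where $F\in\mathcal F_g$ is the form recorded for that tuple. So there are only finitely many such $X$. ∎

## 5. Proof of computability

The set $\mathcal F_g$ may contain irrelevant or redundant forms. We use it only to bound the level.

For a form $F$ with integer coefficients, put $\Phi(x,y)=F(1,x,y)$. Suppose that $\Phi$ involves $y$ and that the resultant
$$R=\operatorname{Res}_y(\Phi,\partial\Phi/\partial y)\in\mathbb Z[x]$$
is nonzero. Both conditions hold for the equations given by Lemma 3(a). Let $r\in\mathbb Z[x]$ be the product of the distinct nonconstant irreducible factors of $R$, and define
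$$D(F)=\bigl|\,(\text{leading coefficient of }R)\cdot\operatorname{disc}r\,\bigr|,$$
with $\operatorname{disc}1=1$. This is a positive integer. Also put $M_g=\#\mathrm{GL}_{2g}(\mathbb Z/15\mathbb Z)$.

**Lemma 4.** *If a new modular curve $X$ of genus $g\ge2$ and level $N$ has the irreducible equation $F(1,x,y)=0$, then $N$ divides $D(F)^2M_g^4$.*

Both steps of the proof are classical. The first goes back to Grothendieck and Fulton [Fu]. The second is a crude form of the conductor bounds in [LRS].

*Proof. Step 1: if $p\nmid D(F)$, then $p\nmid N$.*

We use Abhyankar's lemma [SGA1, XIII, 5.2–5.3] in the following form. Let $Z$ be a regular divisor on a regular scheme $S$, and suppose that the generic points of $Z$ have characteristic zero, so that ramification along $Z$ is tame. Then the normalisation of $S$ in a finite étale cover of $S\setminus Z$ is, étale locally along $Z$, a disjoint union of covers $z^k=t$, where $t$ is a local equation for $Z$.

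Take $S=\mathbb P^1_{\mathbb Z_p}$ and $Z=\{r=0\}\cup\{\infty\}$. Since $p\nmid D(F)$, the divisor $Z$ is étale over $\mathbb Z_p$, and $S\setminus Z=\operatorname{Spec}\mathbb Z_p[x,1/R]$. Up to sign, $R$ is the product of the leading coefficient and the discriminant of $\Phi$ as a polynomial in $y$. So $\Phi=0$ is a finite étale cover of $S\setminus Z$.

The normalisation of $S$ in this cover is a proper model of $X$ over $\mathbb Z_p$, and it is smooth above $S\setminus Z$. Along $Z$, the local equation $t=r(x)$ or $t=1/x$ is an étale coordinate on $S$ over $\mathbb Z_p$. So $z$ is an étale coordinate on the cover $z^k=t$, and the model is smooth above $Z$ too. Thus $X$ has good reduction at $p$, and $p\nmid N$ by Lemma 1(a).

*Step 2: $\operatorname{ord}_pN\le2+4\operatorname{ord}_pM_g$ for every prime $p$.*

Let $J$ be the Jacobian of $X$, and choose $\ell\in\{3,5\}$ with $\ell\ne p$. Let $G_0\supseteq G_1\supseteq\cdots$ be the ramification groups of $\mathbb Q_p(J[\ell])/\mathbb Q_p$. Then $e=|G_0|$ divides $M_g$. The different of this extension has exponent
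$$\sum_{i\ge0}(|G_i|-1)\ \le\ e-1+e\operatorname{ord}_pe$$
by [Se, IV §1 and III §6].

The conductor exponent of $J$ at $p$ is the sum of a tame part, which is at most $2g$, and a wild part [LRS, §1]. The wild part is
$$\sum_{i\ge1}\frac{|G_i|}e\dim_{\mathbb F_\ell}\bigl(J[\ell]/J[\ell]^{G_i}\bigr)\ \le\ \frac{4g}e\sum_{i\ge1}(|G_i|-1)\ \le\ 4g\operatorname{ord}_pe.$$
The first inequality holds because trivial $G_i$ contribute nothing and the others satisfy $|G_i|\le2(|G_i|-1)$. By Lemma 1(a), $g\operatorname{ord}_pN\le2g+4g\operatorname{ord}_pe$, as required. ∎

### The algorithm

Given $g$, compute $\mathcal F_g$. Form the finite set of positive integers $N$ that divide $D(F)^2M_g^4$ for some $F\in\mathcal F_g$ for which $D(F)$ is defined. For each such $N$, and each Galois-stable set $T$ of $g$ newforms of level $N$, do the following.

1. Let $V_T$ be the space of rational series in the complex span of $\{f/q:f\in T\}$. It has dimension $g$ because $T$ is Galois-stable. Choose independent $u,v\in V_T$ divisible by $q^{g-2}$.
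2. Apply Lemma 3 with $C=X_1(N)$ to find an equation for $Y=Y(u,v)$ and the space $V(Y)$.
3. Output the equation if $V(Y)=V_T$.

These steps are finite linear algebra. Indeed, (2) is linear in $F$, and (3) is linear in the pair $(w,A)$. Both involve only expansions modulo $q^{d^2+2}$, where now $d=6\dim V(X_1(N))-6$. These truncations are computable by (A), and they determine the elements of $V(X_1(N))$.

*Every output is new modular of genus $g$.* The curve $Y$ is a quotient of $X_1(N)$ with $V(Y)=V_T$.

*Every new modular curve $X$ of genus $g$ is output.* By §4 and Lemma 4, its level is among those examined. By Lemma 1(a), $V(X)=V_T$ for one of the sets $T$. For this $T$, Lemma 2 gives $Y=X$ as quotients of $X_1(N)$, however $u,v$ were chosen. So the test in step 3 succeeds.

*No curve is output twice.* Each pair $(N,T)$ gives at most one output, and by Lemma 1(a) the isomorphism class of that output determines $(N,T)$.

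This completes the proof of the theorem. ∎

## 6. Supplement: a bound for the level

**Proposition.** *Every new modular curve of genus $g\ge2$ has a plane equation of degree at most $6g-6$ with integer coefficients of size at most $\exp O(g^4\log g)$. Its level is at most $\exp O(g^7\log g)$. The implied constants are absolute and effective.*

*Proof.* Consider a homogeneous linear system in $k$ unknowns with integer coefficients bounded by $K\ge1$. By Cramer's rule, its solution space has a basis of integer vectors with entries bounded by $(kK)^k$. We apply this twice.

Put $d=6g-6$, and use the submultiplicative norm $\|\sum c_nq^n\|=\sum|c_n|2^{-n}$. The basis $w_1,\dots,w_g$ of Lemma 1(c) satisfies $\|w_i\|,\|w_i'\|=O(g^2)$.

The system for $\alpha,\beta$ in §4 has $g$ unknowns and coefficients bounded by $8g^3$. So we may choose $u,v$ such that $u,v,u',v'$, and hence the $s_i$, have norm at most $\exp O(g\log g)$.

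The system (2), in a fixed degree at most $d$, then has $O(g^2)$ unknowns and integer coefficients bounded by
$$2^{d^2}\exp O(dg\log g)=\exp O(g^2\log g).$$
So we may choose $F$ with coefficients bounded by $\exp O(g^4\log g)$. By Lemmas 2 and 3(a), this proves the first claim.

The resultant $R$ is a determinant of size less than $2d$ whose entries are polynomials of degree at most $d$. Hence $\deg R\le2d^2$, and the sum of the absolute values of its coefficients is at most $\exp O(g^5\log g)$. This sum bounds the Mahler measure $\mu(R)$. Also $\mu(r)\le\mu(R)$, because $r$ divides $R$ in $\mathbb Z[x]$.

Put $n=\deg r=O(g^2)$. Applying $|a-b|\le2\max(1,|a|)\max(1,|b|)$ to the roots of $r$ gives
$$|\operatorname{disc}r|\le2^{n(n-1)}\mu(r)^{2n-2}.$$
Thus $\log D(F)=O(g^7\log g)$. Since $\log M_g=O(g^2)$, Lemma 4 gives the second claim. ∎
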